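\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\ff}{\mathrm f}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{A note on the saturation of the Landauer bound\\ in the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
Jak\v si\'c and Pillet showed that a finite quantum system, driven slowly in
contact with an infinite thermal reservoir, stays close to instantaneous
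equilibrium and saturates Landauer's bound, provided the instantaneous dynamics
are ergodic. We give a short proof of this theorem from standard properties of
relative entropy. The work done on the system is bounded uniformly in the
duration of the process. This forces the limit points of local time averages to
be normal states, and ergodicity identifies them. No Liouvillean, perturbation
expansion of KMS vectors, or earlier adiabatic theorem enters the argument.}

\section{Introduction}

Let a finite level quantum system $\cS$ be brought from a state $\rho_\ii$ to a
state $\rho_\ff$ while coupled to a reservoir $\cR$, initially in equilibrium at
inverse temperature $\beta>0$. According to Landauer's principle
\cite{La,ReWo}, the heat $\Delta\cQ$ given to $\cR$ obeys
\[
\beta\Delta\cQ\geq S(\rho_\ii)-S(\rho_\ff),\qquad S(\rho)=-\tr(\rho\log\rho).
\]
Thermodynamics predicts equality for infinitely slow processes. The main result
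of Jak\v si\'c and Pillet \cite[Theorem 5.1 and Proposition 5.2]{JP2} derives
this prediction from Hamiltonian dynamics, under an ergodicity assumption. It
has two parts: the state of $\cS+\cR$ follows the instantaneous KMS state in
norm, and the entropy production tends to zero.

The first part is the isothermal adiabatic theorem; see also
\cite{ASF1,ASF2,JPT}. The earlier proofs that we know of pass to the standard
representation and apply the gapless adiabatic theorem of Avron and Elgart
\cite{AE,Teu}, or a variant of it, to the instantaneous Liouvilleans. In
\cite{JP2} the second part is then obtained by differentiating the perturbed KMS
vector.

Here both parts come from one real valued function, the dissipated work. It
dominates the entropy of the true state relative to the equilibrium state, and
it is trivially bounded. Boundedness is enough to show that local time averages
of the true state converge weakly to equilibrium. Work is a time integral of
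expectation values, so this weak information makes the dissipated work tend to
zero. Norm convergence and the saturation of Landauer's bound follow.

Section~\ref{sec-ent} lists the facts about relative entropy that we quote. The
results are stated in Section~\ref{sec-ad} and compared with earlier work in
Section~\ref{sec-disc}. Section~\ref{sec-proofs} contains the proofs.

\section{Relative entropy and free energy}\label{sec-ent}

Let $\cO$ be a unital $C^\ast$-algebra and $\tau^t=\ee^{t\delta}$ a strongly
continuous group of $\ast$-automorphisms of $\cO$. For a state $\zeta$, let
$\cN_\zeta$ be the set of states given by density matrices in its GNS
representation. As in \cite{JP2}, $\zeta$ is called {\em ergodic} for $\tau$ if
\[
\lim_{t\to\infty}\frac1t\int_0^t\omega(\tau^u(A))\,\dd u=\zeta(A)
\qquad(\omega\in\cN_\zeta,\ A\in\cO).
\]
In that case $\cN_\zeta$ obviously contains no $\tau$-invariant state other than
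$\zeta$.

We write $S(\omega|\zeta)$ for Araki's relative entropy of two states of $\cO$,
which is $\tr(\omega(\log\omega-\log\zeta))$ for density matrices. It has the
following properties; see \cite{Ar,Ko} and \cite[Chapter 5]{OP}.

\begin{itemize}
\item[(S1)] $S(\zeta|\zeta)=0$ and
$S(\omega|\zeta)\geq\frac12\|\omega-\zeta\|^2$. For every $\ast$-automorphism
$\alpha$, $S(\omega\circ\alpha|\zeta\circ\alpha)=S(\omega|\zeta)$.
\item[(S2)] The map $\omega\mapsto S(\omega|\zeta)$ is convex, weak-$\ast$ lower
semicontinuous, and equal to $+\infty$ outside $\cN_\zeta$.
\end{itemize}
The last assertion is contained in the definition: $S(\omega|\zeta)=+\infty$
unless the support of $\omega$ in $\cO^{\ast\ast}$ lies under that of $\zeta$.

Fix a $(\tau,\beta)$-KMS state $\eta$. For self-adjoint $Q\in\cO$, let $\tau_Q$
be the group generated by $\delta_Q=\delta+\ii[Q,\,\cdot\,]$, whose domain is
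$\Dom(\delta)$. Let $\eta_Q$ be the corresponding perturbed KMS state. It is
$\tau_Q$-invariant and $\cN_{\eta_Q}=\cN_\eta$. The remaining fact that we quote
is Araki's formula; see \cite{Ar}, \cite[Proposition 6.2.32]{BR} or
\cite[Theorem 5.1]{DJP}.

\begin{itemize}
\item[(S3)] There is a real number $F(Q)$, the free energy, such that for all
states $\omega$,
\[
S(\omega|\eta_Q)=S(\omega|\eta)+\beta\omega(Q)-\beta F(Q).
\]
If $Q$ is fixed by $\tau$, then $\ee^{-\beta F(Q)}=\eta(\ee^{-\beta Q})$ and
$\eta_Q(A)=\eta(\ee^{-\beta Q}A)/\eta(\ee^{-\beta Q})$.
\end{itemize}

\section{Adiabatically switched interactions}\label{sec-ad}

\subsection{Setup}

A {\em protocol} is a norm continuous map $K$ from $[0,1]$ to the self-adjoint
elements of $\cO$ which is $C^1$ on $]0,1[$ and satisfies
\[
M=\sup_{0<s<1}\|\dot K(s)\|<\infty.
\]
The instantaneous equilibrium state and free energy are
\[
\mu_s=\eta_{K(s)},\qquad F_s=F(K(s)).
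\]

To run the protocol in time $T>0$, set $K_T(t)=K(\min(t/T,1))$ for $t\geq0$.
Define unitaries $\Gamma_T(t)\in\cO$ and $\ast$-automorphisms $\alpha_T^t$ by
\begin{equation}\label{gamma}
\ii\partial_t\Gamma_T(t)=\tau^t(K_T(t))\Gamma_T(t),\qquad\Gamma_T(0)=\one,
\qquad\alpha_T^t(A)=\Gamma_T(t)^\ast\tau^t(A)\Gamma_T(t).
\end{equation}
The system starts in $\mu_0$, and its state at time $sT$ is
$\omega_{T,s}=\mu_0\circ\alpha_T^{sT}$. This state is weak-$\ast$ continuous in
$s$, and differentiation of \eqref{gamma} gives
\begin{equation}\label{motion}
\partial_s\omega_{T,s}(A)=T\omega_{T,s}(\delta_{K(s)}(A)),
\qquad A\in\Dom(\delta).
\end{equation}
The {\em dissipated work} is the work done on the system minus the change of
free energy,
\[
D_T(s)=\int_0^s\omega_{T,u}(\dot K(u))\,\dd u-(F_s-F_0).
\]

\subsection{The Landauer principle in the adiabatic limit}

The dynamical hypothesis is that of \cite{JP2}, whose label we keep. We need it
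only almost everywhere.

\begin{quote}
{\bf Assumption B.} For Lebesgue almost every $s\in\,]0,1[$, the state $\mu_s$ is
ergodic for $\tau_{K(s)}$.
\end{quote}

\begin{theorem}\label{thm-ad}
For every protocol, every $T>0$ and every $s\in[0,1]$,
\begin{equation}\label{clausius}
\tfrac12\|\omega_{T,s}-\mu_s\|^2\leq S(\omega_{T,s}|\mu_s)\leq\beta D_T(s).
\end{equation}
Under Assumption {\bf B}, these three quantities tend to zero as $T\to\infty$,
uniformly in $s\in[0,1]$.
\end{theorem}

We now specialize to the joint system $\cS+\cR$. Let $\cO_\cS$ be the algebra of
$d\times d$ matrices, and let $(\cO_\cR,\tau_\cR)$ be a $C^\ast$-dynamical system
with a $(\tau_\cR,\beta)$-KMS state $\nu$. Take
\[
\cO=\cO_\cS\otimes\cO_\cR,\qquad\tau=\mathrm{Id}\otimes\tau_\cR,
\qquad\eta=(\one/d)\otimes\nu.
\]
If $\rho>0$ is a density matrix of $\cS$ and $Q=-\beta^{-1}\log\rho$, then (S3)
gives
\begin{equation}\label{product}
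\eta_Q=\rho\otimes\nu,\qquad\beta F(Q)=\log d,\qquad
S(\omega|\rho\otimes\nu)=S(\omega|\eta)-\omega(\log\rho)-\log d.
\end{equation}
Given density matrices $\rho_\ii,\rho_\ff>0$, consider a protocol with
\begin{equation}\label{boundary}
K(0)=-\beta^{-1}\log\rho_\ii,\qquad K(1)=-\beta^{-1}\log\rho_\ff.
\end{equation}
The initial state is then $\mu_0=\rho_\ii\otimes\nu$. Let $\rho_T$ be the
restriction of the final state $\omega_{T,1}$ to $\cO_\cS$. Following \cite{JP2},
the entropy lost by $\cS$, the heat received by $\cR$ and the entropy production
are
\[
\Delta S_T=S(\rho_\ii)-S(\rho_T),\qquad
\Delta\cQ_T=-\ii\mu_0\bigl(\Gamma_T(T)^\ast\delta(\Gamma_T(T))\bigr),\qquad
\sigma_T=S(\omega_{T,1}|\rho_T\otimes\nu).
\]
That $\Gamma_T(T)\in\Dom(\delta)$ will be checked in the proof.

\begin{theorem}\label{thm-lan}
If \eqref{boundary} and Assumption {\bf B} hold, then
$\omega_{T,1}\to\rho_\ff\otimes\nu$ in norm as $T\to\infty$, and
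\[
\lim_{T\to\infty}\beta\Delta\cQ_T=\lim_{T\to\infty}\Delta S_T
=S(\rho_\ii)-S(\rho_\ff),\qquad
\lim_{T\to\infty}\sigma_T=\beta\int_0^1\mu_s(\dot K(s))\,\dd s=0.
\]
\end{theorem}

\noindent{\bf Remark 1.} These statements contain Theorem 5.1 and
Proposition 5.2 of \cite{JP2}. That paper assumes in addition that $K$ is $C^2$
with values in $\Dom(\delta)$, and that $\nu$ is extremal, in which case $\mu_s$
is the only $(\tau_{K(s)},\beta)$-KMS state in $\cN_\eta$. We claim no novelty
for the weaker hypotheses. Similar relaxations of the gapless adiabatic theorem
are known \cite{Teu,AFGG}.

\medskip
\noindent{\bf Remark 2.} Erasure is reached by the same limiting procedure as in
\cite{JP2}. If $\rho_\ii=\one/d$ and, after the limit $T\to\infty$, the target
$\rho_\ff$ tends to a pure state, then the heat tends to $\beta^{-1}\log d$.

\section{Discussion}\label{sec-disc}

\noindent{\em The ingredients.} The proof in \cite{JP2} uses the implementation
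of the dynamics by standard Liouvilleans, the spectral characterization of
ergodicity, Araki's expansion to differentiate the KMS vector twice, Kato's
adiabatic evolution, and the Avron--Elgart theorem. It also quotes the entropy
balance equation. None of these is needed below. Their place is taken by a
telescoping sum and the weak-$\ast$ compactness of the state space.

Formula (S3) belongs to modular theory, and \cite{JP2} uses it too. Like (S1) and
(S2), it says nothing about long time behavior. All three hold for matrix
algebras, where the convergence in Theorem~\ref{thm-ad} fails in general because
the spectrum of the density matrix is conserved.

\medskip
\noindent{\em The entropy balance equation.} The closest earlier work is that of
Jak\v si\'c, Pillet and Tauber \cite[Section 3]{JPT}. They prove an entropy
balance equation which amounts to equality in the second bound of
\eqref{clausius}. They deduce that norm convergence, entropic convergence, and
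almost everywhere convergence of $\omega_{T,s}(\dot K(s))$ to $\mu_s(\dot K(s))$
are equivalent. To obtain these properties from ergodicity they rely on the
Avron--Elgart theorem. Thus \eqref{clausius} is not new. The point of this note
is that \eqref{clausius} also supplies the a priori bound from which convergence
follows, and that it suffices to control time averages. The way we prove
\eqref{clausius}, by step functions and semicontinuity, is used for the specific
entropy of spin systems in \cite[Section 4.1]{JPT}.

\medskip
\noindent{\em Ergodicity and compactness.} Obtaining invariant states from time
averages is the Krylov--Bogolyubov argument. The link between entropy bounds and
normality of such states is familiar from the theory of non-equilibrium steady
states \cite{JP1}. Combining an entropy bound with a classification of invariant
states is the strategy of the relative entropy method for hydrodynamic limits
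\cite{Ya,OVY}; see \cite{DMO} for quasi-static limits of stochastic models.
Bornemann \cite{Bo} proved adiabatic theorems of quantum mechanics by weak
convergence. Being based on compactness, our argument gives no rate.

\section{Proofs}\label{sec-proofs}

\paragraph{Preliminaries.}
By (S3), for every state $\omega$ and all $r,s\in[0,1]$,
\begin{equation}\label{change}
S(\omega|\mu_s)=S(\omega|\mu_r)+\beta\bigl[\omega(K(s)-K(r))-(F_s-F_r)\bigr].
\end{equation}
Taking $\omega=\mu_s$ and using $S(\mu_s|\mu_r)\geq0$, we obtain
\begin{equation}\label{bogo}
F_s-F_r\geq\mu_s(K(s)-K(r)).
\end{equation}
Since $r$ and $s$ may be exchanged, $|F_s-F_r|\leq M|s-r|$. Hence, for all $T$,
\begin{equation}\label{lip}
D_T(0)=0,\qquad|D_T(s)-D_T(r)|\leq2M|s-r|.
\end{equation}

\paragraph{Proof of Theorem \ref{thm-ad}.}
{\em Step 1: the bound \eqref{clausius}.} Its first half is (S1). For the second,
we replace $K$ by a step function. Fix $T$ and $s$. For an integer $n\geq1$ set
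$s_j=js/n$ and
\[
\theta_j=\tau_{K(s_j)}^{Ts/n},\qquad\zeta_0=\mu_0,\qquad
\zeta_{j+1}=\zeta_j\circ\theta_j\quad(0\leq j<n).
\]
As $\mu_{s_j}\circ\theta_j=\mu_{s_j}$, (S1) gives
$S(\zeta_{j+1}|\mu_{s_j})=S(\zeta_j|\mu_{s_j})$. On the left, change the reference
state to $\mu_{s_{j+1}}$ by \eqref{change}. Summing over $j$ yields
\begin{equation}\label{telescope}
S(\zeta_n|\mu_s)
=\beta\sum_{j=0}^{n-1}\int_{s_j}^{s_{j+1}}\zeta_{j+1}(\dot K(u))\,\dd u
-\beta(F_s-F_0).
\end{equation}

For $A\in\Dom(\delta)$ and $A_u=\tau_{K(s_j)}^{T(s_{j+1}-u)}(A)$,
Eq.~\eqref{motion} gives
\[
\partial_u\bigl(\omega_{T,u}(A_u)\bigr)=T\omega_{T,u}(\ii[K(u)-K(s_j),A_u]).
\]
Integrating over $[s_j,s_{j+1}]$ and using the density of $\Dom(\delta)$, we get
$\|\omega_{T,s_{j+1}}-\omega_{T,s_j}\circ\theta_j\|\leq2TM/n^2$. Hence
$\|\omega_{T,s_j}-\zeta_j\|\leq2TM/n$ for all $j\leq n$. As $n\to\infty$, it
follows that $\zeta_n\to\omega_{T,s}$ and, by dominated convergence, that the
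right hand side of \eqref{telescope} tends to $\beta D_T(s)$. Lower
semicontinuity gives \eqref{clausius}.

\medskip
\noindent{\em Step 2: local time averages.} From now on $h=T^{-1/2}$, so that
$h\to0$ and $hT\to\infty$ as $T\to\infty$. Fix $s\in\,]0,1[$ such that $\mu_s$ is
ergodic, and take $T$ large enough that $h<s$. We claim that
\begin{equation}\label{average}
\overline\omega_T:=\frac1h\int_{s-h}^s\omega_{T,u}\,\dd u\longrightarrow\mu_s
\quad\text{in the weak-$\ast$ topology.}
\end{equation}
By compactness of the state space, it suffices to show that every limit point
$\zeta$ of $\overline\omega_T$, as $T\to\infty$, equals $\mu_s$.

For $u\leq s$, Eqs.~\eqref{change}, \eqref{clausius} and \eqref{lip} give
\[
S(\omega_{T,u}|\mu_s)\leq\beta D_T(u)+2\beta M(s-u)\leq2\beta M.
\]
By (S2), the set $\{\omega: S(\omega|\mu_s)\leq2\beta M\}$ is convex, weak-$\ast$
closed and contained in $\cN_{\mu_s}$. It therefore contains $\overline\omega_T$
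and $\zeta$, and so $\zeta\in\cN_{\mu_s}$.

For $A\in\Dom(\delta)$, Eq.~\eqref{motion} gives
\[
\overline\omega_T(\delta_{K(s)}(A))
=\frac{\omega_{T,s}(A)-\omega_{T,s-h}(A)}{hT}
+\frac1h\int_{s-h}^s\omega_{T,u}(\ii[K(s)-K(u),A])\,\dd u.
\]
The right hand side has modulus at most $(2/(hT)+Mh)\|A\|$, which tends to zero.
Thus $\zeta\circ\delta_{K(s)}=0$, that is, $\zeta$ is $\tau_{K(s)}$-invariant.
Ergodicity forces $\zeta=\mu_s$, and \eqref{average} is proved.

\medskip
\noindent{\em Step 3: the dissipated work vanishes.} Set $D_T(s)=0$ for $s<0$ and
\[
q_T(s)=\max\left\{0,\frac{D_T(s)-D_T(s-h)}h\right\}.
\]
By \eqref{lip}, $q_T$ is continuous and $0\leq q_T\leq2M$. For $s$ as in Step 2,
Inequality \eqref{bogo} with $r=s-h$ gives
\begin{align*}
\frac{D_T(s)-D_T(s-h)}h
&\leq\frac1h\int_{s-h}^s(\omega_{T,u}-\mu_s)(\dot K(u))\,\dd u\\
&\leq(\overline\omega_T-\mu_s)(\dot K(s))
+2\sup_{s-h\leq u\leq s}\|\dot K(u)-\dot K(s)\|.
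\end{align*}
The last expression tends to zero, by \eqref{average} and the continuity of
$\dot K$ at $s$. Under Assumption {\bf B} we thus have $q_T\to0$ almost
everywhere, and $\int_0^1q_T(u)\,\dd u\to0$ by dominated convergence. Finally,
for every $s\in[0,1]$, \eqref{lip} gives
\[
D_T(s)-Mh\leq\frac1h\int_{s-h}^sD_T(u)\,\dd u
=\int_0^s\frac{D_T(u)-D_T(u-h)}h\,\dd u\leq\int_0^1q_T(u)\,\dd u.
\]
Since $D_T\geq0$ by \eqref{clausius}, $D_T\to0$ uniformly on $[0,1]$. \eop

\paragraph{Proof of Theorem \ref{thm-lan}.}
We need the first law of thermodynamics, which expresses heat in terms of work.
This identity also appears in \cite[Section 5.1]{JP2}. We verify it under the
present hypotheses.

\begin{lemma}\label{first-law}
For every protocol, $\Gamma_T(T)\in\Dom(\delta)$ and
\[
-\ii\Gamma_T(T)^\ast\delta(\Gamma_T(T))
=K(0)-\alpha_T^T(K(1))+\int_0^1\alpha_T^{sT}(\dot K(s))\,\dd s.
\]
\end{lemma}

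\noindent{\em Proof.} Write $\Gamma=\Gamma_T$ and let $r>0$. Integrating the
$t$-derivative of $\Gamma(t+r)^\ast\tau^r(\Gamma(t))$ over $[0,T]$ gives
\[
\tau^r(\Gamma(T))=\Gamma(T+r)\Bigl[\Gamma(r)^\ast+\ii\int_0^T\Gamma(t+r)^\ast
\tau^{t+r}\bigl(K_T(t+r)-K_T(t)\bigr)\tau^r(\Gamma(t))\,\dd t\Bigr].
\]
By \eqref{gamma} and dominated convergence, the right hand side has a right
derivative in norm at $r=0$, equal to
\[
-\ii\tau^T(K(1))\Gamma(T)
+\ii\Gamma(T)\Bigl[K(0)+\int_0^T\alpha_T^t(\partial_tK_T(t))\,\dd t\Bigr].
\]
So $\Gamma(T)\in\Dom(\delta)$ and this expression is $\delta(\Gamma(T))$. Multiply
it on the left by $-\ii\Gamma(T)^\ast$. \eop

By \eqref{product} and \eqref{boundary}, $\mu_1=\rho_\ff\otimes\nu$ and $F_1=F_0$.
Theorem~\ref{thm-ad} gives $\omega_{T,1}\to\rho_\ff\otimes\nu$ in norm. Hence
$\rho_T\to\rho_\ff$ and $\Delta S_T\to S(\rho_\ii)-S(\rho_\ff)$. The same theorem
gives
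\[
\int_0^1\mu_s(\dot K(s))\,\dd s
=\lim_{T\to\infty}\int_0^1\omega_{T,s}(\dot K(s))\,\dd s
=\lim_{T\to\infty}D_T(1)=0.
\]
Applying $\beta\mu_0$ to the identity of Lemma~\ref{first-law}, we obtain
\[
\beta\Delta\cQ_T=S(\rho_\ii)+\tr(\rho_T\log\rho_\ff)+\beta D_T(1)
\longrightarrow S(\rho_\ii)-S(\rho_\ff).
\]
Lastly, $\rho_T>0$ for large $T$, since $\rho_T\to\rho_\ff>0$. Using
\eqref{product} with $\rho=\rho_T$ and with $\rho=\rho_\ff$, we find
\[
\sigma_T=S(\omega_{T,1}|\mu_1)+\tr\bigl(\rho_T(\log\rho_\ff-\log\rho_T)\bigr),
\]
and both terms tend to zero. \eop

\end{document}
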